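\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\real}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Finite jet determination through linear algebra]{Finite jet determination of local CR automorphisms through linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\C^{n+1}$ be a connected real-analytic hypersurface with at least one Levi-nondegenerate point. Lamel and Mir showed that at each point of $M$ a finite jet determines the local real-analytic CR automorphisms. We give a short, elementary proof. Taking a formal logarithm reduces the problem to the finite dimensionality of the space of formal infinitesimal automorphisms. This in turn follows from a rank computation over the field of fractions of the formal power series ring, where the Levi form is invertible. No normal forms, blow-ups, Segre sets or singular differential equations are needed.
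\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the unique determination of local CR automorphisms of a real hypersurface by finitely many derivatives at one point. Much of the work on it has been guided by the following question, which originates with Baouendi, Ebenfelt and Rothschild \cite{BER}.

\begin{question}\label{q:fjd}
Let $p$ be a point of a connected, holomorphically nondegenerate, real-analytic hypersurface $M\subset\C^{n+1}$, $n\geq1$. Does a jet of some fixed order at $p$ determine the germs at $p$ of real-analytic CR automorphisms of $M$?
\end{question}

Holomorphic nondegeneracy means that no nonzero germ of a holomorphic vector field is tangent to $M$. Without it, finite jet determination fails \cite{BER}.

At a Levi-nondegenerate point $2$-jets suffice, by the work of E.~Cartan, Tanaka, and Chern and Moser (see \cite{CM}). The question was answered affirmatively outside a proper real-analytic subset of $M$ in \cite{BER}, and at all minimal points by Baouendi, Mir and Rothschild \cite{BMR}. There remained the nonminimal points, those lying on a complex hypersurface contained in $M$. Ebenfelt, Lamel and Zaitsev \cite{ELZ} treated them in $\C^2$ by means of singular differential equations. In arbitrary dimension, Lamel and Mir \cite{LM} obtained the following result.

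\begin{thm}\label{t:main}
Suppose that the connected real-analytic hypersurface $M\subset\C^{n+1}$, $n\geq1$, has a Levi-nondegenerate point, and let $p\in M$ be arbitrary. There is an integer $k=k(M,p)$ such that two germs at $p$ of real-analytic CR automorphisms of $M$ coincide as soon as their $k$-jets at $p$ do.
\end{thm}

Their proof diagonalizes the Levi form along a curve, blows $M$ up to a nonminimal hypersurface of a special form, and lifts the automorphisms to it. It then derives a singular complete system for the lifts and applies the determination theorem of \cite{ELZ} for such systems. Juhlin \cite{J} answered Question~\ref{q:fjd} affirmatively in general.

Our purpose is to give a direct proof of Theorem~\ref{t:main}, in two steps. An automorphism $H$ tangent to the identity has a formal logarithm, which is a formal infinitesimal automorphism vanishing to the same order as $H-\Id$ (Proposition~\ref{p:log}). The formal infinitesimal automorphisms form a space of finite dimension (Proposition~\ref{p:dim}), so only finitely many orders can occur. The advantage of the infinitesimal problem is that it is linear. The number of its independent solutions can be bounded by a rank over the field of fractions of the power series ring at $p$. In that field we may divide by the Levi determinant, so the way in which $M$ degenerates at $p$ plays no role.

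For \emph{convergent} infinitesimal automorphisms, finite dimensionality is due to Stanton \cite{S}; see also \cite[Theorem 2]{BER}. That result is not enough here. The logarithm of a convergent map may diverge, and a divergent vector field cannot be studied at nearby nondegenerate points. Divergent formal automorphisms do occur at nonminimal points \cite{KS}. The principle that a finite-dimensional symmetry algebra gives finite jet determination is familiar at Levi-nondegenerate points, where it is applied to the algebra of the model quadric \cite{CM,T}. Here we apply it to the formal symmetries of $M$ itself. For related results we refer to \cite{P} and to the surveys \cite{LMsurvey,Z}.

Notation is fixed in \S\ref{s:notation}, and the dimension bound is proved in \S\ref{s:dim}. In \S\ref{s:final} we construct the logarithm and deduce Theorem~\ref{t:main}. We end by showing that two small changes give Juhlin's answer to Question~\ref{q:fjd} as well.

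\section{Notation}\label{s:notation}

Let $M$ be as in Theorem~\ref{t:main} and put $N=n+1$. Choose coordinates $Z=(z,w)\in\C^n\times\C$ vanishing at $p$, and a real-valued, real-analytic defining function $\rho(Z,\bar Z)$ for $M$ near $0$ with $\rho_w(0)\neq0$. We write $\partial^\gamma$ for $\partial^{|\gamma|}/\partial Z^\gamma$, and $\ord$ for the order of vanishing at $0$. Set $q_j=-\rho_{z_j}/\rho_w$. The vector fields
\[
L_j=\partial_{\bar z_j}+\bar q_j\,\partial_{\bar w},\qquad
\bar L_j=\partial_{z_j}+q_j\,\partial_w,\qquad
D_i=\partial_{Z_i}-\frac{\rho_{Z_i}}{\rho_{\bar w}}\,\partial_{\bar w},
\]
for $1\leq j\leq n$ and $1\leq i\leq N$, are tangent to $M$. The $L_j$ form a basis of the CR vector fields.

Let $x\in\R^{2n+1}$ be real-analytic coordinates on $M$ centered at $0$, and let $\K$ be the field of fractions of $\C[[x]]$. Complex conjugation acts on $\K$, and so does every vector field $\sum a_i\,\partial/\partial x_i$ with $a_i\in\K$. Both act componentwise on $\K^m$. A formal series in $(Z,\bar Z)$ is restricted to $M$ by substituting $Z=Z(x)$, and we keep the same symbol for the resulting element of $\C[[x]]$. For $h\in\C[[Z]]$, the chain rule gives
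\begin{equation}\label{e:chain}
L_jh=0,\qquad \bar L_jh=h_{z_j}+q_jh_w,\qquad D_ih=h_{Z_i}\qquad\text{in }\K.
\end{equation}

As usual, we identify a germ of a real-analytic CR automorphism with the local biholomorphism of $\C^N$ extending it (see \cite{BERbook}). By the last identity in \eqref{e:chain}, its $k$-jet along $M$ determines its $k$-jet in $\C^N$.

Let $\theta=\partial\rho/\rho_w=dw-\sum q_j\,dz_j$. Up to a nonvanishing factor, the Levi form has the matrix $\theta([L_i,\bar L_j])=L_iq_j$. By the identity theorem, the set of points near which the Levi form is everywhere degenerate is open and closed in $M$. It is therefore empty, and
\begin{equation}\label{e:levi}
\text{the matrix $(L_iq_j)_{1\leq i,j\leq n}$ is invertible over $\K$.}
\end{equation}
The hypothesis of Theorem~\ref{t:main} will be used only in this form.

\section{A dimension bound for formal infinitesimal automorphisms}\label{s:dim}

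This section deals with the linearized problem.

\begin{defin}
A \emph{formal infinitesimal automorphism} of $(M,0)$ is an $N$-tuple $X=(X_1,\dots,X_N)\in\C[[Z]]^N$ such that
\begin{equation}\label{e:tangent}
\real\sum_{j=1}^N\rho_{Z_j}X_j=0\qquad\text{in }\C[[x]].
\end{equation}
The real vector space of all such $X$ is denoted by $\g$.
\end{defin}

\begin{prop}\label{p:dim}
If $X^1,\dots,X^m\in\g$ are linearly independent over $\C$, then $m\leq N\binom{N+2}{2}$.
\end{prop}

\begin{rem}
The two lemmas below are linear versions of the reflection identities of \cite{BER} and of Han's construction of a complete system \cite{Han}, which is also used in \cite[\S3]{LM}. The final step is the Wronskian criterion of differential algebra \cite[Chapter II]{K}. We prove everything that we use.
\end{rem}

Fix $X^1,\dots,X^m$ as in the proposition, and collect their $j$-th components into the vector
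\[
\X_j=(X^1_j,\dots,X^m_j)\in\C[[Z]]^m .
\]
For $r\geq0$, define
\[
E_r=\operatorname{span}_{\K}\bigl\{\partial^\gamma\X_j:\ |\gamma|\leq r,\ 1\leq j\leq N\bigr\}\subset\K^m,
\]
and let $\bar E_r\subset\K^m$ be the conjugate subspace. Let $Y$ be any vector field with coefficients in $\K$, and let $L$ be any $\K$-linear combination of $L_1,\dots,L_n$. The product rule, the chain rule and conjugation give
\begin{equation}\label{e:rules}
YE_r\subset E_{r+1},\qquad Y\bar E_r\subset\bar E_{r+1},\qquad
LE_r\subset E_r,\qquad \bar L\bar E_r\subset\bar E_r .
\end{equation}

\begin{lem}\label{l:reflect}
We have $E_0\subset\bar E_1\subset E_2$. Consequently, $\bar L^\alpha\X_j\in E_2$ for all $\alpha\in\N^n$ and all $j$, where $\bar L^\alpha=\bar L_1^{\alpha_1}\cdots\bar L_n^{\alpha_n}$.
\end{lem}

\begin{proof}
Put $u=\X_N-\sum_{j=1}^nq_j\X_j\in E_0$. Equation \eqref{e:tangent} says that $\rho_wu=-\rho_{\bar w}\bar u$, so $u\in\bar E_0$. By \eqref{e:chain} and \eqref{e:rules},
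\[
\sum_{j=1}^n(L_iq_j)\,\X_j=-L_iu\in\bar E_1,\qquad i=1,\dots,n.
\]
By \eqref{e:levi}, the vectors $\X_1,\dots,\X_n$ lie in $\bar E_1$, and then so does $\X_N=u+\sum_{j=1}^n q_j\X_j$. Thus $E_0\subset\bar E_1$. It follows that $\partial_{Z_i}\X_j=D_i\X_j\in\bar E_2$. Hence $E_1\subset\bar E_2$, and conjugation gives $\bar E_1\subset E_2$. The last assertion holds because $\bar E_1$ contains $\X_j$ and is stable under $\bar L_1,\dots,\bar L_n$.
\end{proof}

\begin{lem}\label{l:stable}
For every $r\geq3$ we have $E_r=E_{r-1}$.
\end{lem}

\begin{proof}
Let $h$ be one of $\X_1,\dots,\X_N$. For $\alpha\in\N^n$ and $b\in\N$ with $|\alpha|+b=r$, set
\begin{equation}\label{e:frozen}
h_{\alpha,b}=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}\,q^\beta\,\partial_z^{\alpha-\beta}\partial_w^{|\beta|+b}h\ \in\K^m.
\end{equation}
This is $(\partial_z+q\,\partial_w)^\alpha\partial_w^bh$, expanded as if the $q_j$ were constants. Since $\partial_{z_j}=(\partial_{z_j}+q_j\partial_w)-q_j\partial_w$, every derivative of $h$ of order $r$ is a $\K$-linear combination of the $h_{\alpha,b}$. It therefore suffices to show that $h_{\alpha,b}\in E_{r-1}$, which we do by induction on $b$.

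Expand $\bar L^\alpha h$, $|\alpha|=r$, by means of \eqref{e:chain}. The terms in which no $q_j$ is differentiated add up to $h_{\alpha,0}$, and the others lie in $E_{r-1}$. Since $\bar L^\alpha h\in E_2\subset E_{r-1}$ by Lemma~\ref{l:reflect}, this settles the case $b=0$.

By \eqref{e:levi}, some $\K$-linear combination $L$ of $L_1,\dots,L_n$ satisfies $Lq_1=1$ and $Lq_j=0$ for $j>1$. As $L$ annihilates every $\partial^\gamma h$, it acts on \eqref{e:frozen} as $\partial/\partial q_1$. With $e_1=(1,0,\dots,0)$ and $|\alpha|+b+1=r$, we get
\[
L\,h_{\alpha+e_1,b}=(\alpha_1+1)\,h_{\alpha,b+1}.
\]
Since $LE_{r-1}\subset E_{r-1}$, this gives the step from $b$ to $b+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dim}]
The vectors $\partial^\gamma\X_j(0)$ span $\C^m$. Indeed, if a linear form with coefficients $c_1,\dots,c_m$ annihilates them all, then every Taylor coefficient of $\sum c_iX^i$ vanishes, so all $c_i$ are zero. Choose $m$ of the vectors $\partial^\gamma\X_j$ whose values at $0$ form a basis of $\C^m$. Their determinant, restricted to $M$, has a nonzero constant term, so they form a basis of $\K^m$. Hence $E_r=\K^m$ for large $r$, and Lemma~\ref{l:stable} gives $E_2=\K^m$. But $E_2$ is spanned by $N\binom{N+2}{2}$ vectors.
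\end{proof}

\section{Linearization via the formal logarithm and proof of Theorem~\ref{t:main}}\label{s:final}

\subsection{The formal logarithm}

We now pass from automorphisms to elements of $\g$. The construction is the classical embedding of a map tangent to the identity into a formal flow; see for instance \cite[\S3]{IY}. It requires no nondegeneracy of $M$.

\begin{prop}\label{p:log}
Let $H\neq\Id$ be a germ of a biholomorphism of $(\C^N,0)$ which maps $M$ into itself and satisfies $\ord(H-\Id)\geq2$. Then there is $X\in\g$ with $\ord X=\ord(H-\Id)$.
\end{prop}

\begin{proof}
The linear operator $\Delta h=h\circ H-h$ on $\C[[Z]]^N$ raises the order by at least one. Hence
\[
H_t=\sum_{i\geq0}\binom{t}{i}\Delta^i(\Id),\qquad t\in\R,
\]
is a formal map fixing $0$, and each of its Taylor coefficients is a polynomial in $t$. For $t\in\N$, the binomial formula shows that $H_t=(1+\Delta)^t(\Id)$. This is the $t$-th iterate of $H$, which maps the germ $(M,0)$ into itself. So each Taylor coefficient of
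\[
\rho\bigl(H_t,\overline{H_t}\bigr)\big|_M\in\C[[x]]
\]
is a polynomial in $t$ that vanishes on $\N$, and therefore vanishes identically. Differentiating at $t=0$, we obtain \eqref{e:tangent} for
\[
X=\frac{d}{dt}\Big|_{t=0}H_t=\sum_{i\geq1}\frac{(-1)^{i-1}}{i}\,\Delta^i(\Id).
\]
The first term of this sum is $H-\Id$, and all the others have higher order.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:proof}

Nonzero elements of $\g$ with pairwise different orders are linearly independent over $\C$. By Proposition~\ref{p:dim}, only finitely many orders occur. Choose $k\geq1$ such that $\ord X\leq k$ for every nonzero $X\in\g$.

Let $F$ and $G$ be germs at $0$ of real-analytic CR automorphisms of $M$ with the same $k$-jet. Then $H=G^{-1}\circ F$ preserves $(M,0)$, and $\ord(H-\Id)>k$. If $H$ were not the identity, Proposition~\ref{p:log} would give a nonzero element of $\g$ of order greater than $k$. Hence $F=G$. \qed

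\subsection{Holomorphically nondegenerate hypersurfaces}

The proof of Theorem~\ref{t:main} is complete. To recover Juhlin's answer to Question~\ref{q:fjd}, assume now only that the connected real-analytic hypersurface $M$ is holomorphically nondegenerate. By \cite[Proposition 1.1.1]{BER}, the vectors $L^\alpha\rho_Z$ with $|\alpha|\leq n$ span $\C^N$ outside a proper real-analytic subset of $M$. Here $\rho_Z=(\rho_{Z_1},\dots,\rho_{Z_N})$ and $L^\alpha=L_1^{\alpha_1}\cdots L_n^{\alpha_n}$. These vectors therefore span $\K^N$. This replaces \eqref{e:levi}, which was used twice.

In Lemma~\ref{l:reflect}, apply the $L^\alpha$ with $|\alpha|\leq n$ to $\sum\rho_{Z_j}\X_j\in\bar E_0$. This gives $E_0\subset\bar E_n$. Applying up to $n$ of the $D_i$ and conjugating gives $\bar E_n\subset E_{2n}$. Hence all the $\bar L^\alpha\X_j$ lie in $E_{2n}$.

In Lemma~\ref{l:stable}, take $r>2n$, so that the case $b=0$ holds as before. For some $i$ the vector $a=(L_iq_1,\dots,L_iq_n)\in\K^n$ is nonzero, since otherwise every $L^\alpha\rho_Z$ would be a multiple of $\rho_Z=\rho_w\cdot(-q,1)$. If $e_1,\dots,e_n$ are the unit multi-indices and $|\alpha|=r-b\geq1$, then
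\[
L_i\,h_{\alpha,b}=\sum_{j:\,\alpha_j>0}\alpha_ja_j\,h_{\alpha-e_j,b+1}.
\]
The coefficients on the right are those of the polynomial $\partial_a\xi^\alpha$, where $\partial_a=\sum a_j\,\partial/\partial\xi_j$ acts on $\K[\xi_1,\dots,\xi_n]$. A linear change of variables turns $\partial_a$ into $\partial/\partial\xi_1$, so $\partial_a$ maps the forms of degree $r-b$ onto those of degree $r-b-1$. Thus each $h_{\beta,b+1}$ is a $\K$-linear combination of the $L_ih_{\alpha,b}$, which is the induction step.

We conclude that $E_{2n}=\K^m$. So Proposition~\ref{p:dim} holds with the bound $N\binom{N+2n}{N}$, and \S\ref{s:proof} applies without change.

\end{document}
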